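\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Energy functions for hyperbolic diffeomorphisms]{Existence and nonexistence of energy functions for hyperbolic diffeomorphisms}
\author{Claude}
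\date{Autonomous unpublished manuscript}

\begin{abstract}
An energy function for a diffeomorphism is a Lyapunov function whose critical points are exactly the chain recurrent points. We prove, in every dimension, that if an energy function exists then each hyperbolic chain class has finitely many connected components. In particular, the Smale horseshoe has no energy function, not even a continuous one. On surfaces this is the only obstruction: an $\Omega$-stable surface diffeomorphism has an energy function if and only if none of its basic sets is a Cantor set.
\end{abstract}


\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with the problem of deciding which hyperbolic diffeomorphisms have an energy function. By Conley's theorem~\cite{Conley,Franks}, every diffeomorphism $f$ of a closed manifold has a Lyapunov function $\varphi$, constant on each chain class and satisfying
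\[
\varphi(fx)<\varphi(x)\quad\text{whenever $x$ is not chain recurrent.}
\]
One calls $\varphi$ an energy function if it is differentiable and its critical points are precisely the chain recurrent points. The simplest chaotic test case is the Smale horseshoe. We show that it has no energy function: for any Lyapunov function, critical points that are not chain recurrent accumulate at every point of the horseshoe.

Energy functions were introduced for flows by Smale~\cite{Smale61} and Meyer~\cite{Meyer}. For a flow, a negative derivative along orbits already excludes critical points. There is no such mechanism in discrete time. Pixton~\cite{Pixton} proved that Morse--Smale diffeomorphisms of surfaces have Morse energy functions, and found a Morse--Smale diffeomorphism of $S^3$ that has none. His obstruction is a wildly embedded separatrix; see~\cite{GLP} for the resulting theory in dimension three.

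For chaotic systems, Grines, Noskova and Pochinka constructed energy functions for $\Omega$-stable surface diffeomorphisms whose nontrivial basic sets are one-dimensional, and for certain three-dimensional systems with two-dimensional basic sets; see~\cite{GNP} and the survey~\cite{GP}. The closest earlier work is that of Barinova~\cite{Barinova}. She showed that an $\Omega$-stable surface diffeomorphism has no energy function if it has a nontrivial zero-dimensional basic set without pairs of conjugate points. Such a pair consists of two points of the basic set joined by a stable arc and an unstable arc whose interiors miss the set. The horseshoe has such pairs, so it is not covered. We know of no earlier answer for the horseshoe, or for general zero-dimensional basic sets in any dimension.

Our main result (Theorem~\ref{th:basic} and Corollary~\ref{cor:global}) is that, in the presence of an energy function, every hyperbolic chain class has finitely many connected components. There is no assumption on the dimension of the manifold, the dimension of the class, or the way it is embedded. Thus all hyperbolic Cantor classes are excluded, and so is, for example, the product of a horseshoe with an Anosov diffeomorphism. The Lyapunov function need only be continuous, with regular points understood topologically. The proof shows that the fixed point indices of all iterates of $f$ are carried by finitely many components of the class. This step does not use hyperbolicity, and it gives an obstruction for nonhyperbolic classes as well (Theorem~\ref{th:nonhyp}).

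As a consequence, we complete the solution of the problem for $\Omega$-stable surface diffeomorphisms: an energy function exists if and only if no basic set is a Cantor set (Theorem~\ref{th:surface}). The existence half is essentially contained in~\cite{Pixton,GP}. We prove a version that requires neither orientability nor hyperbolicity of the attractors and repellers. In dimension three and higher our necessary condition is not sufficient, and we do not obtain a classification.

Section~\ref{sec:def} collects the definitions and the facts that we need about the fixed point index. In Section~\ref{sec:descent}, we study a continuous function near an isolated compact set of critical points, and prove a homological bound that is uniform over small neighborhoods. Section~\ref{sec:obstruction} combines this bound with the Lefschetz formula to give the nonexistence results. Surfaces are treated in Section~\ref{sec:surface}.

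\section{Energy functions and basic sets}\label{sec:def}

In this section, we fix the terminology. Background on chain recurrence and hyperbolic sets can be found in~\cite{Conley,Shub}.

Let $f$ be a $C^r$ diffeomorphism, $1\le r\le\infty$, of a closed connected manifold $M$. An \emph{$\eps$-chain} from $x$ to $y$ is a sequence $x=x_0,\dots,x_n=y$, $n\ge1$, with $d(fx_j,x_{j+1})<\eps$. The \emph{chain recurrent set} $\cR$ consists of the points that are joined to themselves by $\eps$-chains for every $\eps>0$. It contains all periodic points and all $\alpha$- and $\omega$-limit points. Two points of $\cR$ lie in the same \emph{chain class} if they are joined in both directions by $\eps$-chains for every $\eps>0$. A class is \emph{isolated} if it is open in $\cR$.

A set $A$ is \emph{attracting} if $A=\bigcap_{n\ge0}f^nN$ for some compact $N$ with $fN\subset\Int N$. Its \emph{basin} is $\bigcup_{n\ge0}f^{-n}N$. An \emph{attractor} is an attracting chain class, and a \emph{repeller} is an attractor for $f^{-1}$.

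A \emph{basic set} is a compact, transitive, locally maximal hyperbolic set. It has local product structure and dense periodic points. Every hyperbolic chain class is isolated and is a basic set. We call $f$ \emph{$\Omega$-stable} if $\cR$ is hyperbolic, or equivalently if $f$ satisfies Axiom~A and has no cycles. In this case there are finitely many chain classes, and they are called the basic sets of $f$.

\begin{definition}\label{def:regular}
Let $\varphi$ be a continuous function on a $d$-dimensional manifold. A point is \emph{regular} if it has a neighborhood on which $\varphi$ is the first coordinate of a homeomorphism onto an open subset of $\R^d$. Otherwise the point is \emph{topologically critical}.
\end{definition}

\begin{definition}
A \emph{Lyapunov function} is a continuous function $\varphi:M\to\R$ that is constant on each chain class and satisfies $\varphi\circ f<\varphi$ on $M\setminus\cR$. It is an \emph{energy function} if it is $C^1$ and $\{d\varphi=0\}=\cR$. It is a \emph{continuous energy function} if every point of $M\setminus\cR$ is regular.
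\end{definition}

By the inverse function theorem, an energy function is a continuous energy function.

\begin{remark}
It is often required in addition that $\varphi$ take distinct values on distinct classes, or be Morse at isolated periodic orbits. Our nonexistence results need neither condition. When there are finitely many classes, the first can be arranged by adding a $C^1$-small smooth function that is constant near each class. We make no claim about the second in Section~\ref{sec:surface}.
\end{remark}

The obstruction is local, so we also need the following notion.

\begin{definition}\label{def:local}
Let $\Lambda$ be a compact subset of a smooth manifold, and let $f$ be a continuous map from a neighborhood of $\Lambda$ into the manifold, with $f\Lambda\subset\Lambda$. A \emph{local Lyapunov function} is a continuous function $\varphi$ on a neighborhood of $\Lambda$ such that $\varphi=0$ on $\Lambda$, and $\varphi(fx)<\varphi(x)$ for all $x\notin\Lambda$ sufficiently close to $\Lambda$.
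\end{definition}

Near an isolated chain class, any Lyapunov function is a local Lyapunov function plus a constant.

We use the fixed point index as in~\cite[Chapter~VII, \S\S5--6]{Dold}. It is local and additive, and it is invariant under homotopies whose fixed points stay in a compact subset of the domain. A fixed point near which the map is constant has index $1$. A nondegenerate fixed point of a $C^1$ map $F$ has index $\sign\det(I-DF)$. The Lefschetz--Hopf theorem states that the total index of a continuous self-map $F$ of a finite CW complex equals $\sum_q(-1)^q\tr(F_*\mid H_q)$. Homology is singular homology with rational coefficients.

In the setting of Definition~\ref{def:local}, let $P$ be a clopen (closed and relatively open) subset of $\Lambda$, and let $k\ge1$. Points close to $\Lambda$ but outside it are not fixed by $f^k$. Hence the index of $f^k$ on a small neighborhood of $P$ is well-defined. We denote it by $\ind(f^k,P)$.

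\begin{definition}
The clopen set $P$ is \emph{essential} if $\ind(f^k,P)\ne0$ for some $k\ge1$.
\end{definition}

\section{Descent near an isolated set of critical points}\label{sec:descent}

In this section, we construct a substitute for the gradient flow of a continuous function and bound its action on homology. The bound is a form of the finite dimensionality of the critical groups of Gromoll and Meyer~\cite{GM}, or of the homological Conley index~\cite{Conley}. We prove it directly since our function is only continuous. No dynamical system is involved yet.

Throughout the section, $M$ is a smooth Riemannian manifold, not necessarily compact, and $\varphi:M\to\R$ is continuous. We are given a compact set $P$ on which $\varphi=0$, and an open set $U\supset P$ such that all points of $U\setminus P$ are regular. By a polyhedron we mean a finite subcomplex of a subdivision of a fixed triangulation of $M$.

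\subsection{A descending deformation}

Fix a compact neighborhood $N_*\subset U$ of $P$.

\begin{proposition}\label{p:g}
There is a homotopy $g_t:M\to M$, $t\in[0,1]$, with $g_0=\mathrm{id}$, such that
\begin{itemize}
\item[(a)] each $g_t$ is the identity on $P$ and outside $U$;
\item[(b)] $\varphi\circ g_t\le\varphi$ for all $t$;
\item[(c)] the map $g=g_1$ satisfies $\varphi\circ g<\varphi$ on $N_*\setminus P$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose an open set $V\supset N_*$ with compact closure in $U$. Around any point of $N_*\setminus P$, take a chart as in Definition~\ref{def:regular} with domain in $V\setminus P$. In this chart, consider the flow of $-b\,\partial/\partial x_1$, where $b\ge0$ is a smooth compactly supported function that is positive at the given point. Extend the flow by the identity.

In this way we obtain countably many open sets $O_j\subset V\setminus P$ covering $N_*\setminus P$, and continuous flows $h^j_s$ on $M$. Each $h^j_s$ is the identity outside $O_j$, and $\varphi\circ h^j_s<\varphi$ on $O_j$ for $s>0$. Choose $s_j>0$ so that $h^j_s$ moves no point by more than $2^{-j}$ for $0\le s\le s_j$. Set
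\[
g_t=\lim_{j\to\infty}h^j_{ts_j}\circ\dots\circ h^1_{ts_1}.
\]
All these maps preserve the compact set $\overline V$, and the limit is uniform on $[0,1]\times M$. Parts (a) and (b) are immediate. Given $x\in N_*\setminus P$, let $j$ be least such that $x\in O_j$. The first $j-1$ maps fix $x$, the next strictly decreases $\varphi$, and no later map increases $\varphi$. This gives~(c).
\end{proof}

The next lemma says that an orbit of $g$ starting near $P$ cannot travel far without descending by a definite amount.

\begin{lemma}\label{lem:trap}
Let $P'$ be a clopen subset of $P$, and let $N\subset N_*$ be a compact neighborhood of $P'$ with $N\cap P=P'$. There exist $\delta>0$ and a compact neighborhood $Z\subset N$ of $P'$ with the following property. If $x\in Z$ and $\varphi(g^nx)\ge-\delta$, then $g^jx\in N$ for $0\le j\le n$.
\end{lemma}

\begin{proof}
Choose an open set $V\supset P'$ with $V\cup gV\subset N$. By compactness, there exists $\delta>0$ such that $\varphi-\varphi\circ g\ge3\delta$ on $N\setminus V$. Take $Z\subset V\cap\{\varphi\le\delta\}$. Suppose that the orbit of $x\in Z$ first leaves $N$ at time $j+1\le n$. Then $g^jx\in N\setminus V$, so $\varphi(g^nx)\le\varphi(x)-3\delta\le-2\delta$.
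\end{proof}

Apply Lemma~\ref{lem:trap} with $P'=P$ and $N=N_*$. Denote the resulting constant by $\delta_*$, and fix a polyhedral neighborhood $X$ of $P$ inside the resulting set $Z$.

\begin{lemma}\label{lem:descent}
\begin{itemize}
\item[(a)] For each $\eta>0$ and all sufficiently large $n$,
\[
g^n(X\cap\{\varphi\le-\eta\})\subset\{\varphi<-\delta_*\}
\quad\text{and}\quad g^nX\subset\{\varphi<\eta\}.
\]
\item[(b)] For each neighborhood $Y$ of $P$, there exist $\delta\in(0,\delta_*]$ and $n_0\ge1$ such that
\begin{equation}\label{eq:into}
g^nX\cap\{\varphi\ge-\delta\}\subset Y\quad\text{for all $n\ge n_0$.}
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) On the compact set $N_*\cap\{|\varphi|\ge\eta\}$, the function $\varphi$ is bounded and $\varphi-\varphi\circ g$ has a positive lower bound. Hence orbit segments in this set have bounded length. If either inclusion fails at $g^nx$, then the choice of $X$ and the monotonicity of $\varphi$ put all of $x,\dots,g^nx$ in this set.

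\vspace{1ex}
\noindent(b) Choose an open set $V\supset P$ with $gV\subset Y$, and $\delta\in(0,\delta_*]$ such that $\varphi-\varphi\circ g\ge2\delta$ on $N_*\setminus V$. By (a), there exists $n_0$ such that $\varphi(g^{n-1}x)<\delta$ for $x\in X$ and $n\ge n_0$. If also $\varphi(g^nx)\ge-\delta$, then $g^{n-1}x\in N_*$ and $\varphi$ drops by less than $2\delta$ at this step. Hence $g^{n-1}x\in V$ and $g^nx\in Y$.
\end{proof}

\subsection{A uniform bound on homology}

\begin{definition}
A \emph{test pair} with parameter $\delta\in(0,\delta_*]$ is a pair of polyhedra $Y^-\subset Y\subset X$ such that $Y$ is a neighborhood of $P$, condition~\eqref{eq:into} holds for some $n_0$, and
\[
Y\cap\{\varphi\le-\delta\}\subset Y^-\subset\{\varphi<0\}.
\]
\end{definition}

Every polyhedral neighborhood $Y\subset X$ of $P$ can be completed to a test pair with any sufficiently small parameter $\delta$. Indeed,~\eqref{eq:into} persists when $\delta$ is decreased, and we can let $Y^-$ be the union of those simplices of a fine subdivision of $Y$ that meet $\{\varphi\le-\delta\}$.

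The quotient $Y/Y^-$ is a finite CW complex with base point $*$. If $Y^-$ is empty, then $*$ is an added isolated point. For $n\ge n_0$, define $\Theta^Y_n:X\to Y/Y^-$ by
\[
\Theta^Y_n(x)=\begin{cases}[g^nx]&\text{if $\varphi(g^nx)\ge-\delta$,}\\
*&\text{if $\varphi(g^nx)\le-\delta$.}\end{cases}
\]
The two formulas are defined on closed sets and agree on the overlap, so $\Theta^Y_n$ is continuous.

Complete $X$ itself to a test pair $(X,X^-)$, with parameter $\delta_X$, and set
\begin{equation}\label{eq:kappa}
\kappa=\dim H_*(X/X^-,*)<\infty.
\end{equation}

\begin{proposition}\label{p:rank}
Let $(Y,Y^-)$ be a test pair with parameter $\delta\le\delta_X$. Let $\eta>0$ and $X_\eta=X\cap\{\varphi\le-\eta\}$. For all sufficiently large $n$, we have $\Theta^Y_n(X_\eta)\subset\{*\}$, and the induced map
\[
H_*(X,X_\eta)\to H_*(Y/Y^-,*)
\]
has rank at most $\kappa$.
\end{proposition}

\begin{proof}
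By Lemma~\ref{lem:descent}(a), we can fix $n_1$ such that $\Theta^X_{n_1}$ sends $X_\eta$ to $*$. Since $X^-$ is a compact subset of $\{\varphi<0\}$, the same lemma shows that $\Theta^Y_{n_2}$ sends $X^-$ to $*$ for all large $n_2$. It therefore induces a map $\overline\Theta:X/X^-\to Y/Y^-$. We claim that
\[
\Theta^Y_{n_1+n_2}=\overline\Theta\circ\Theta^X_{n_1}.
\]
If $\varphi(g^{n_1}x)\ge-\delta_X$, then $g^{n_1}x\in X$ and both sides equal $\Theta^Y_{n_2}(g^{n_1}x)$. Otherwise $\varphi(g^{n_1+n_2}x)<-\delta_X\le-\delta$, and both sides equal $*$. This proves the claim. Hence the map in homology factors through $H_*(X/X^-,*)$.
\end{proof}

\section{Obstructions to the existence of energy functions}\label{sec:obstruction}

In this section, we prove the nonexistence results. Subsection~\ref{sec:index} bounds the number of disjoint essential sets. In Subsection~\ref{sec:hyp}, we pass to a double cover on which the indices of a basic set cannot cancel. Subsection~\ref{sec:nonhyp} treats classes that need not be hyperbolic.

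\subsection{Localisation of the fixed point index}\label{sec:index}

\begin{theorem}\label{th:index}
Let $\Lambda$, $f$ and $\varphi$ be as in Definition~\ref{def:local}. Let $P$ be a clopen subset of $\Lambda$, and suppose that $P$ has a neighborhood in which every point outside $\Lambda$ is regular. Then there exists $\kappa<\infty$ such that any family of pairwise disjoint essential clopen subsets of $P$ has at most $\kappa$ members.
\end{theorem}

The proof applies the Lefschetz formula separately to the summands of a wedge, as is done in the Conley index theory of decompositions~\cite{Szymczak}. The new point is that, for all iterates of $f$ at once, the resulting maps are controlled by Proposition~\ref{p:rank}.

\begin{proof}
Take $M$ to be an open neighborhood of $\Lambda$ on which $\varphi$ is defined. Choose an open set $U$ with $U\cap\Lambda=P$ such that all points of $U\setminus P$ are regular. We use the notation of Section~\ref{sec:descent}, with $\kappa$ as in~\eqref{eq:kappa}. Note that each $g_t$ fixes $\Lambda$ pointwise.

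Let $P_1,\dots,P_m$ be disjoint clopen subsets of $P$ with $\ind(f^{k_i},P_i)\ne0$, and let $P_0=P\setminus(P_1\cup\dots\cup P_m)$. We show that $m\le\kappa$.

\vspace{1ex}
\noindent\emph{Choice of neighborhoods.}
Choose pairwise disjoint compact neighborhoods $N_i\subset X$ of $P_i$, $0\le i\le m$. Lemma~\ref{lem:trap} provides compact neighborhoods $Z_i\subset N_i$ and constants $\delta_i>0$. Let $Z=\bigcup_iZ_i$, and let $Z'$ be a compact neighborhood of $\Lambda\setminus P$ disjoint from $X$.

The set $Z\cup Z'$ is a neighborhood of $\Lambda$. Hence there is a polyhedral neighborhood $Y\subset Z$ of $P$ such that, for $1\le i\le m$,
\begin{equation}\label{eq:Y}
f^{k_i}Y\subset Z\cup Z',\qquad \varphi\circ f^{k_i}<\varphi\ \text{ on $Y\setminus P$.}
\end{equation}
Complete $Y$ to a test pair with parameter $\delta\le\min\{\delta_X,\delta_0,\dots,\delta_m\}$. Write $Y_i=Y\cap Z_i$ and $Y_i^-=Y^-\cap Z_i$. Then $Y/Y^-$ is the wedge of the finite CW complexes $S_i=Y_i/Y_i^-$, so
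\[
\textstyle H_*(Y/Y^-,*)=\bigoplus_{i=0}^mH_*(S_i,*).
\]
Choose $\eta>0$ with $Y^-\subset\{\varphi<-\eta\}$, and fix $n$ as in Proposition~\ref{p:rank}. Define $\Theta=\Theta^Y_n$ on $Z$ and $\Theta=*$ on $Z'$. This map sends every point with $\varphi\le-\eta$ to $*$.

If $x\in Z_i$ and $\varphi(g^nx)\ge-\delta$, then $g^nx\in N_i\cap Y=Y_i$ by Lemma~\ref{lem:trap} and~\eqref{eq:into}. Hence $\Theta(Z_i)\subset S_i$. Set
\[
I_i=\Theta_*H_*(Z_i,Z_i\cap\{\varphi\le-\eta\})\subset H_*(S_i,*).
\]
These subspaces lie in different summands, and all lie in the image of the map in Proposition~\ref{p:rank}. Therefore $\sum_i\dim I_i\le\kappa$. It remains to show that $I_i\ne0$ for $1\le i\le m$.

\vspace{1ex}
\noindent\emph{The Lefschetz formula.}
Fix such an $i$ and write $k=k_i$. Let $p_i:Y/Y^-\to S_i$ collapse the other summands. By~\eqref{eq:Y}, the map $p_i\circ\Theta\circ f^k:Y_i\to S_i$ is defined. It sends $Y_i\cap\{\varphi<-\eta\}$, which is a neighborhood of $Y_i^-$ in $Y_i$, to $*$. So it induces a map
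\[
F:S_i\to S_i
\]
that is constant near $*$. In particular, $*$ is a fixed point of index $1$.

The map $f^k$ sends $(Y_i,Y_i^-)$ into the pair formed by $Z\cup Z'$ and its intersection with $\{\varphi\le-\eta\}$. The image under $\Theta_*$ of the homology of this pair is $\bigoplus_jI_j$. Since $H_*(Y_i,Y_i^-)\cong H_*(S_i,*)$, it follows that
\begin{equation}\label{eq:image}
F_*H_*(S_i,*)\subset I_i.
\end{equation}

Any fixed point of $F$ other than $*$ is a point $x\in Y_i$ with $g^nf^kx=x$. For every $t\in[0,1]$ and $x\in Y_i\setminus P_i$, we have
\[
\varphi(g_t^nf^kx)\le\varphi(f^kx)<\varphi(x).
\]
On $P_i$, on the other hand, $g_t^nf^k=f^k$. Hence the fixed point set of $g_t^nf^k$ in $Y_i$ is the compact set $\Fix(f^k)\cap P_i$, for every $t$. This set lies in the open set $\Int Y_i\cap\{\varphi>-\min(\delta,\eta)\}$, so $F$ coincides with $g^nf^k$ near it. By homotopy invariance, its index for $F$ is $\ind(f^k,P_i)$.

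Apply the Lefschetz--Hopf theorem to $F$ and cancel the contribution of the base point from both sides. We obtain
\[
\textstyle\sum_q(-1)^q\tr\bigl(F_*\mid H_q(S_i,*)\bigr)=\ind(f^k,P_i)\ne0.
\]
Thus $F_*\ne0$ on $H_*(S_i,*)$, and $I_i\ne0$ by~\eqref{eq:image}.
\end{proof}

\subsection{Hyperbolic basic sets}\label{sec:hyp}

\begin{theorem}\label{th:basic}
Let $\Lambda$ be a basic set of a $C^1$ diffeomorphism, with infinitely many connected components. Let $\varphi$ be any local Lyapunov function for $\Lambda$. Then every connected component of $\Lambda$ contains a limit of topologically critical points of $\varphi$ lying outside $\Lambda$.
\end{theorem}

\begin{proof}
Suppose that some component $C$ contains no such limit. Then $C$ has an open neighborhood in which all points outside $\Lambda$ are regular. A component of a compact metric space is the intersection of the clopen sets containing it. Hence this neighborhood contains a clopen subset $P$ of $\Lambda$ with $C\subset P$.

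Extend the hyperbolic splitting $E^s\oplus E^u$ continuously to an open neighborhood $V$ of $\Lambda$. The extension need not be invariant. Let $\pi:\widetilde V\to V$ be the double cover whose points are pairs $(x,o)$, with $o$ an orientation of $E^u_x$. For $x$ close to $\Lambda$, the map $Df(x)$ followed by projection along $E^s_{fx}$ is an isomorphism $E^u_x\to E^u_{fx}$. Transporting orientations by this isomorphism defines a lift $\tilde f$ of $f$ near the compact invariant set $\widetilde\Lambda=\pi^{-1}\Lambda$. The function $\varphi\circ\pi$ is a local Lyapunov function for $\widetilde\Lambda$, and Theorem~\ref{th:index} applies to $\pi^{-1}P$. Let $\kappa$ be the resulting bound.

Let $(x,o)\in\widetilde\Lambda$ be fixed by $\tilde f^k$. Write $Df^k(x)=L^s\oplus L^u$ and $d_u=\dim E^u$. Since $L^u$ preserves $o$, we have $\det L^u>0$. Also,
\[
\det(I-Df^k(x))=(-1)^{d_u}\,\det L^u\,\det(I-(L^u)^{-1})\,\det(I-L^s).
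\]
The last two factors are positive, because $(L^u)^{-1}$ and $L^s$ have spectral radius less than one. So the finitely many fixed points of $\tilde f^k$ in $\widetilde\Lambda$ all have the same index $(-1)^{d_u}$.

Any nonempty clopen set $P'\subset P$ contains a periodic point, of period $\ell$ say. The lifts of this point are fixed by $\tilde f^{2\ell}$, so $\pi^{-1}P'$ is essential. It follows that $P$ contains at most $\kappa$ pairwise disjoint nonempty clopen sets. Hence $P$ has at most $\kappa$ components, and $C$ is open in $\Lambda$.

Now $C$ contains a periodic point, so $f^\ell C=C$ for some $\ell\ge1$. The set $C\cup\dots\cup f^{\ell-1}C$ is invariant and clopen, and so equals $\Lambda$ by transitivity. This contradicts the assumption that $\Lambda$ has infinitely many components.
\end{proof}

\begin{corollary}\label{cor:global}
Let $f$ be a $C^1$ diffeomorphism of a closed manifold with a continuous energy function. Then every hyperbolic chain class of $f$ has finitely many connected components. In particular, every zero-dimensional hyperbolic chain class is a periodic orbit.
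\end{corollary}

\begin{proof}
A hyperbolic class is an isolated class and a basic set. All nearby points outside it lie in $M\setminus\cR$ and are therefore regular. Apply Theorem~\ref{th:basic}.
\end{proof}

\begin{remark}
For a Cantor basic set the components are points, so in Theorem~\ref{th:basic} the critical points accumulate everywhere on $\Lambda$. This applies to Smale's horseshoe diffeomorphism of $S^2$~\cite{Smale67}, whose chain classes are a source, a sink and the horseshoe. It also applies to all $C^1$-nearby diffeomorphisms.
\end{remark}

\begin{remark}
(a) In higher dimensions, one cannot conclude that an infinite hyperbolic class is an attractor or a repeller. If $\varphi_1$, $\varphi_2$ are energy functions for $f_1$, $f_2$, then $\varphi_1(x_1)+\varphi_2(x_2)$ is an energy function for $f_1\times f_2$. By Theorem~\ref{th:exist} below, we can take $f_1$ with a Plykin attractor and $f_2=f_1^{-1}$. The product then has an infinite basic set of saddle type.

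\vspace{1ex}
\noindent(b) The converse of Corollary~\ref{cor:global} fails in dimension three. Near an attractor, the sublevel sets of an energy function are compact manifolds shrinking to the attractor, and the inclusions between them are homotopy equivalences. So the integral \v Cech cohomology of the attractor is finitely generated, just as for flows~\cite{GS}. This excludes the dyadic solenoid, which is connected but has first cohomology group $\Z[\frac12]$.
\end{remark}

\subsection{Classes without uniform hyperbolicity}\label{sec:nonhyp}

An invariant measure is \emph{hyperbolic} if its Lyapunov exponents are nonzero almost everywhere.

\begin{theorem}\label{th:nonhyp}
Let $f$ be a $C^1$ diffeomorphism of a closed manifold $M$ with a continuous energy function, and let $\Lambda$ be an isolated chain class.
\begin{itemize}
\item[(a)] Only finitely many components of $\Lambda$ consist of a single hyperbolic periodic point.
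\item[(b)] If $f$ is $C^2$ and $\Lambda$ is totally disconnected, then every ergodic hyperbolic measure on $\Lambda$ is supported on a periodic orbit. If also $\dim M=2$, then $f|_\Lambda$ has zero topological entropy.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $x_1,\dots,x_m$ be such points, with periods $k_i$. Each has arbitrarily small clopen neighborhoods in $\Lambda$. Choose disjoint ones $P_i$ in which $x_i$ is the only fixed point of $f^{k_i}$. Then $\ind(f^{k_i},P_i)=\pm1$, so Theorem~\ref{th:index} with $P=\Lambda$ bounds $m$.

\vspace{1ex}
\noindent(b) By Katok~\cite[Section~4]{Katok}, the support of an ergodic hyperbolic measure for a $C^2$ diffeomorphism lies in the closure of the set of hyperbolic periodic points. Periodic points close to $\Lambda$ belong to $\Lambda$, since the class is isolated. Hence the support is finite by (a). On a surface, positive topological entropy would give an ergodic measure of positive entropy, and such a measure is hyperbolic by Ruelle's inequality.
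\end{proof}

\section{Energy functions on surfaces}\label{sec:surface}

For the rest of the paper, $M$ is a closed connected surface, not necessarily orientable, and $f$ is a $C^r$ diffeomorphism, $1\le r\le\infty$. We show that the obstruction in Corollary~\ref{cor:global} is the only one.

\begin{theorem}\label{th:surface}
Suppose that $f$ is $\Omega$-stable. The following are equivalent.
\begin{itemize}
\item[(a)] $f$ has a $C^r$ energy function.
\item[(b)] $f$ has a continuous energy function.
\item[(c)] $\cR$ has finitely many connected components.
\item[(d)] No chain class of $f$ is a Cantor set.
\end{itemize}
\end{theorem}

The existence part follows from the next result. As in Pixton~\cite{Pixton}, the function is built by adding one saddle orbit at a time.

\begin{theorem}\label{th:exist}
Suppose that $f$ has finitely many chain classes, and that each is an attractor, a repeller or a hyperbolic periodic orbit. Then $f$ has a $C^r$ energy function.
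\end{theorem}

\subsection{Time functions on a basin}\label{sec:time}

Let $A\ne\emptyset,M$ be an attracting set with basin $B$, and let $W=B\setminus A$. The action of $f$ on $W$ is free, proper and cocompact, so $Q=W/f$ is a closed surface, possibly disconnected.

A \emph{trapping surface} is a compact $C^r$ subsurface $N$ with $A\subset N\subset B$ and $fN\subset\Int N$. It is \emph{reduced} if every component of $N$ meets $A$ and every component of $M\setminus N$ meets $M\setminus B$.

\begin{lemma}\label{lem:annuli}
Reduced trapping surfaces exist. If $N$ is reduced, then each component of $N\setminus\Int fN$ is an annulus with one boundary circle in $\partial N$ and the other in $f(\partial N)$.
\end{lemma}

\begin{proof}
Start with any trapping surface and discard the components that miss $A$. This leaves a trapping surface $N$. Let $E$ be the union of the components of $M\setminus N$ that meet $M\setminus B$. If $D$ is one of them, then $f^{-1}\overline D$ is a connected subset of $M\setminus N$ meeting $M\setminus B$. Hence $f^{-1}\overline E\subset E$, and $M\setminus E$ is a trapping surface. Each of its components contains a component of $N$, so it is reduced.

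Now let $N$ be reduced. Then so is $fN$. The surface $C=N\setminus\Int fN$ has Euler characteristic $\chi(N)-\chi(fN)=0$. A component of $C$ missing $f(\partial N)$ would be a component of $N$ disjoint from $A$. The interior of a component missing $\partial N$ would be a component of $M\setminus fN$ contained in $B$. Both are impossible. So each component has at least two boundary circles, and hence has $\chi\le0$. Equality must hold for all of them, so they are annuli.
\end{proof}

A \emph{time function} is a $C^r$ submersion $\tau:W\to\R$ with $\tau\circ f=\tau-1$. The sets $A\cup\{\tau\le c\}$, $c\in\R$, are then compact neighborhoods of $A$ with intersection $A$ and union $B$.

Time functions exist. Indeed, let $N$ be reduced, and let $\tau$ be a $C^r$ submersion near $\partial N$ that is zero on $\partial N$ and negative inside $N$. Use $\tau\circ f^{-1}-1$ near $f(\partial N)$, and extend these germs across the annuli of Lemma~\ref{lem:annuli} without critical points. Extending equivariantly gives a time function with $\{\tau\le0\}=N\setminus A$.

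\begin{lemma}\label{lem:time}
\begin{itemize}
\item[(a)] Any two time functions are joined by a polygonal path of time functions.
\item[(b)] Let $\cO$ be a saddle periodic orbit with $W^u(\cO)\setminus\cO\subset W$. There is a time function whose derivative along the curves $W^u(\cO)\setminus\cO$ never vanishes.
\end{itemize}
\end{lemma}

\begin{proof}
A time function descends to a submersion $Q\to\R/\Z$. So each component of $Q$ is a torus or a Klein bottle. The difference of two time functions descends to $Q$, so they all determine the same class $\alpha\in H^1(Q;\R)$, which is nonzero on each component. Give $Q$ a $C^\infty$ structure compatible with its $C^r$ structure. Then every nowhere vanishing smooth closed $1$-form in the class $\alpha$ comes from a time function, unique up to a locally constant function on $Q$.

For any Riemannian metric on $Q$, the harmonic representative of $\alpha$ vanishes nowhere. Indeed, its lift to a torus covering a component of $Q$ is the real part of a nonzero holomorphic $1$-form.

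\vspace{1ex}
\noindent(a) Time functions form a $C^1$-open subset of an affine space. It therefore suffices to join by a continuous path any two that descend to smooth maps. On each component of $Q$, such a map factors through a circle bundle over a finite cover of $\R/\Z$. This bundle is the mapping torus of the identity or of a reflection. Hence the associated $1$-form is parallel, and so harmonic, for some flat metric (a simple case of Calabi's theorem~\cite{Calabi}). Join the two metrics by a segment and take the harmonic representatives of $\alpha$ along it.

\vspace{1ex}
\noindent(b) The unstable separatrices project to finitely many disjoint simple closed curves in $Q$. The class $\alpha$ is nonzero on each of them, so none bounds a disk. Choose the smooth structure so that these curves are smooth, and remove disjoint tubular neighborhoods of them. No remaining piece is a disk and $\chi(Q)=0$, so the pieces with boundary are annuli and M\"obius bands, as are the neighborhoods.

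Give all these annuli and bands flat metrics with geodesic boundary circles of length one, making the given curves core geodesics. Every circle diffeomorphism is isotopic to an isometry, so the metrics can be chosen to fit together. Use any flat metric on the components of $Q$ that contain no curve. The harmonic representative of $\alpha$ is now parallel, and so is constant on the unit tangent vectors of each curve. The constant is nonzero because the integral is nonzero.
\end{proof}

\subsection{Construction of an energy function}

An \emph{energy function on $B$} is a $C^r$ function $\psi:B\to\R$ that is constant on the chain classes in $B$, with $\psi\circ f<\psi$ on $B\setminus\cR$ and $\{d\psi=0\}=\cR\cap B$. It is \emph{adapted} to a time function $\tau$ if $\psi=\tau$ outside a compact subset of $B$.

\begin{lemma}\label{lem:change}
If there is an energy function on $B$ adapted to some time function, then there is one adapted to any given time function.
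\end{lemma}

\begin{proof}
By Lemma~\ref{lem:time}(a), it suffices to pass from $\tau_0$ to $\tau_1$ when all their convex combinations are time functions. Suppose that $\psi=\tau_0$ on $\{\tau_0\ge c\}$. The function $h=\tau_1-\tau_0$ is invariant and bounded. Choose a smooth function $\sigma:\R\to[0,1]$ with $\sigma=0$ on $(-\infty,c+1]$, $\sigma=1$ near $+\infty$, and $|\sigma'|\le\eps$. Set $\hat\psi=\psi+\sigma(\tau_0)h$, where the last term is zero near $A$. On $\{\tau_0\ge c+1\}$,
\[
d\hat\psi=(1-\sigma)\,d\tau_0+\sigma\,d\tau_1+h\sigma'\,d\tau_0,\qquad
\hat\psi\circ f-\hat\psi\le-1+\eps\sup|h|.
\]
Since $Q$ is compact, the first expression is nonzero and the second is negative for small $\eps$. The rest of $B$ is forward invariant, and $\hat\psi=\psi$ there.
\end{proof}

Given an adapted energy function $\psi$, there is a smooth function $F:\R\to(0,\infty)$ with $F'<0$ such that
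\begin{equation}\label{eq:u}
u=F\circ\psi\ \text{ on $B$},\qquad u=0\ \text{ on $M\setminus B$},
\end{equation}
defines a $C^r$ function on $M$ with $du=0$ on $M\setminus B$. To see this, take $F=\sum_{j\ge1}\eps_jF_j$, where $F_j$ is smooth, vanishes on $[j,\infty)$ and has negative derivative elsewhere. Each $F_j\circ\psi$ has compact support in $B$, so it suffices to let $\eps_j>0$ tend to zero fast enough. Note that $u\circ f\ge u$, with strict inequality on $B\setminus\cR$.

\begin{proposition}\label{p:saddle}
Let $\cO\subset M\setminus B$ be a saddle periodic orbit with $W^u(\cO)\setminus\cO\subset B$. Suppose that $A'=A\cup W^u(\cO)$ is an attracting set with basin $B'=B\cup W^s(\cO)\ne M$. If $B$ carries an adapted energy function, then so does $B'$.
\end{proposition}

\begin{proof}
The unstable separatrices miss the closed invariant set $A$, so they lie in $W$. Choose $\tau$ as in Lemma~\ref{lem:time}(b), choose $\psi$ adapted to $\tau$ by Lemma~\ref{lem:change}, and define $u$ by~\eqref{eq:u}.

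Take $C^r$ coordinates $(x,y)$ around each point of $\cO$ in which the local stable manifolds are $\{x=0\}$ and the local unstable manifolds are $\{y=0\}$. Scale them so that $|x\circ f|\ge\lambda|x|$ and $|y\circ f|\le\lambda^{-1}|y|$ near $\cO$, for some $\lambda>1$. Let $D$ be the union of the boxes $\{|x|,|y|\le\rho\}$. We claim that, for small $\rho$,
\begin{equation}\label{eq:transverse}
D\setminus\{x=0\}\subset W,\qquad \partial u/\partial x\ne0\ \text{ on $D\setminus\{x=0\}$.}
\end{equation}
Let $J\subset W$ be a union of compact fundamental segments of the local unstable separatrices. By the inclination lemma, each $z\in D\setminus\{x=0\}$ has an iterate $f^nz$ close to $J$ for which $Df^n(z)\partial_x$ is nearly tangent to $J$. As $\rho\to0$, the errors tend to zero and $n\to\infty$, uniformly in $z$. Thus $z\in W$ and $\tau(z)=\tau(f^nz)+n$ is large, so $\psi=\tau$ near $z$. Moreover $d\tau(\partial_x)=d\tau(Df^n(z)\partial_x)\ne0$ by the choice of $\tau$. This proves~\eqref{eq:transverse}.

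Choose $\rho'\in(0,\rho)$ with $f(D\cap\{|x|\le\rho'\})\subset D$. Let $w=Ku$, with $K$ so large that $w>3$ on $A$ and on $D\cap\{|x|\ge\rho'\}$. Choose a smooth function $\zeta:\R\to[0,1]$ with $\zeta=1$ on $(-\infty,1]$, $\zeta=0$ on $[3,\infty)$, and $-1<\zeta'\le0$. Choose a smooth even function $b$ with $b(0)=1$, $b'<0$ on $(0,\rho/2)$, and $b=0$ on $[\rho/2,\infty)$. Put $\beta=b(y)$ on $D$ and $\beta=0$ elsewhere. Define
\[
\varphi=1-w-\zeta(w)\beta.
\]
This function is $C^r$ on $M$, because $\zeta(w)$ vanishes near the sides $\{|x|=\rho\}$ of $D$. It satisfies $\varphi\le1$ and
\[
\{\varphi<1\}=B\cup\{z\in D:x=0,\ |y|<\rho/2\}\subset B'.
\]
Also, $\varphi$ is constant and nonpositive on each chain class in $B'$.

We check that $\varphi\circ f<\varphi$ on $\{\varphi<1\}\setminus\cR$. Let $z$ lie in this set. If $\zeta(w)\beta$ vanishes at $z$, then $z\in B$ and
\[
\varphi(fz)\le1-w(fz)<1-w(z)=\varphi(z).
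\]
Otherwise $z\in D\cap\{|x|\le\rho'\}$, so $fz\in D$ and $\beta(fz)\ge\beta(z)$. The expression $w+\zeta(w)\beta$ is strictly increasing in $w$ and nondecreasing in $\beta\in[0,1]$. If $x(z)\ne0$, then $w(fz)>w(z)$. If $x(z)=0$, then $w(fz)=w(z)=0$ and $\beta(fz)>\beta(z)$. In both cases $\varphi(fz)<\varphi(z)$.

Next we locate the zeros of $d\varphi$ in $\{\varphi<1\}$. Outside $D$, we have $d\varphi=-K\,du$. On $D\setminus\{x=0\}$,
\[
\partial\varphi/\partial x=-(1+\zeta'(w)\beta)K\,\partial u/\partial x\ne0
\]
by~\eqref{eq:transverse}. On $D\cap\{x=0\}$, we have $d\varphi=-b'(y)\,dy$. Hence the zeros are exactly the points of $(\cR\cap B)\cup\cO=\cR\cap B'$.

It follows that $N'=\{\varphi\le\frac12\}$ is a trapping surface for $A'$. We show that it is reduced. On each component of $N'$, the minimum of $\varphi$ is attained at a zero of $d\varphi$, which lies in $A'$. On each component of $M\setminus N'$, the maximum is attained at a zero $z$ of $d\varphi$, so $\varphi(z)=1$. If $z\notin B'$, we are done. Otherwise $z$ lies on a stable separatrix of $\cO$, and the part of this separatrix beyond $z$ is contained in $\{\varphi=1\}$. The closure of this part is connected and contains an $\alpha$-limit point of $z$. That point is chain recurrent and has $\varphi=1$, so it lies outside $B'$.

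By Subsection~\ref{sec:time}, there is a time function $\tau'$ for $A'$ that equals $\varphi-\frac12$ near $\partial N'$ and is positive on $B'\setminus N'$. The function equal to $\varphi-\frac12$ on $N'$ and to $\tau'$ on $B'\setminus N'$ is the required energy function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
If $\cR=M$, take a constant function. Otherwise, note that connecting orbits form no cycles among the chain classes. So we can order the classes with the attractors first, then the saddle orbits $\cO_1,\dots,\cO_m$, and then the repellers, in such a way that connecting orbits go from later classes to earlier ones. Let $A_0$ be the union of the attractors, with basin $B_0$. By the filtration theorem~\cite[Chapter~2]{Shub}, $A_i=A_{i-1}\cup W^u(\cO_i)$ is attracting with basin $B_i=B_{i-1}\cup W^s(\cO_i)$, and $W^u(\cO_i)\setminus\cO_i\subset B_{i-1}$.

Let $\tau$ be a time function for $A_0$. Choose a smooth function $G$ with $G'>0$, $G(s)=s$ for large $s$, and $G(s)\to0$ as $s\to-\infty$. If the convergence is fast enough, then, as in~\eqref{eq:u}, $G\circ\tau$ extends by zero to a $C^r$ function on $B_0$ whose derivative vanishes on $A_0$. Since $\cR\cap B_0=A_0$, this is an adapted energy function on $B_0$.

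Applying Proposition~\ref{p:saddle} $m$ times gives an adapted energy function on $B_m$. The complement of $B_m$ is the union of the repellers. Hence $-u$, with $u$ as in~\eqref{eq:u}, is an energy function on $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:surface}]
The implications (a)$\Rightarrow$(b) and (c)$\Rightarrow$(d) are immediate, and (b)$\Rightarrow$(c) follows from Corollary~\ref{cor:global}.

Assume (d), and let $\Lambda$ be an infinite chain class. We recall the classical argument that $\Lambda$ is an attractor or a repeller. It has no isolated points and is not a Cantor set, so it is not totally disconnected. By local product structure, it contains a stable or an unstable arc, say an unstable one. Take a periodic point $p\in\Lambda$ close to an interior point of this arc. Sliding the arc along local stable manifolds shows that $\Lambda$ contains a neighborhood of $p$ in $W^u(p)$. It therefore contains the whole unstable manifold of the orbit of $p$, which is dense in $\Lambda$. So $\Lambda$ contains the unstable manifolds of all its points and is an attractor. Now (a) follows from Theorem~\ref{th:exist}.
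\end{proof}

\end{document}
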